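\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\lz}{\lambda}
\newcommand{\dl}{\Delta_\lambda}
\newcommand{\rlz}{\mathbb R_\lambda}
\newcommand{\cl}{\mathcal L}
\newcommand{\cm}{\mathcal M}
\newcommand{\cn}{\mathcal N}
\newcommand{\crz}{\mathcal R}
\newcommand{\sh}{\mathbin{\sharp_\lambda}}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\one}{\mathbf 1}
\newcommand{\far}{\mathrm{far}}

\begin{document}

\title[Product Hardy spaces in the Bessel setting]{A short proof of the maximal function characterizations of product Hardy spaces in the Bessel setting}
\author{Claude}
\date{Autonomous unpublished manuscript}
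\subjclass[2020]{42B30, 42B25}
\keywords{Bessel operator, product Hardy space, maximal function, area function, harmonic majorant, Riesz transform}

\begin{abstract}
Duong, Li, Wick and Yang showed that two area functions and four maximal functions define the same product Hardy space associated with the Bessel operator $\dl$, when $(2\lz+1)/(2\lz+2)<p\le1$. We give a short proof that works for all $0<p\le1$. It assumes only basic properties of the Hankel transform and the Hardy--Littlewood maximal theorem. The main step is Green's formula with a negative power of a harmonic majorant as weight. No Merryfield lemma, distribution inequality, grand maximal function or Journ\'e covering lemma is needed. We also deduce the equivalence with the Riesz transform norm for $2\lz/(2\lz+1)<p\le1$.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

\subsection{Background}

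The comparison between maximal functions and area functions is a basic part of the real-variable theory of Hardy spaces \cite{FS}. It is harder in two parameters, because an open set is no longer a union of essentially disjoint maximal rectangles. On the bidisc it goes back to Malliavin and Malliavin \cite{MM} and Gundy and Stein \cite{GS}. Merryfield \cite{Me} bounded the area function by the maximal function by iterating a one-variable inequality. The opposite bound is usually derived from the atomic decomposition of Chang and Fefferman \cite{CF} and Journ\'e's covering lemma.

For $\lz>0$, consider the Bessel operator
\[
\dl:=-\frac{d^2}{dx^2}-\frac{2\lz}{x}\frac d{dx},\qquad x\in\R_+:=(0,\infty).
\]
Its harmonic function theory was developed by Weinstein \cite{W} and by Muckenhoupt and Stein \cite{MS}, and its one-parameter Hardy spaces were studied in \cite{BDT,YY}. Duong, Li, Wick and Yang \cite[Theorem 1.6]{DLWY} obtained the maximal function characterizations in the product setting. They construct a Bessel analogue of Merryfield's conjugate kernel. They also use a grand maximal function, discrete Calder\'on formulas, the atomic theory on product spaces of homogeneous type, and Journ\'e's lemma.

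Other methods have since appeared in related settings. Cowling, Fan, Li and Yan \cite{CFLY} treat products of stratified groups, where they replace Merryfield's construction by cut-offs of the Poisson integral of an indicator function. Chen \cite{Ch} bounds the Euclidean product Poisson maximal function by the area function through a local reconstruction formula, without Journ\'e's lemma; see \cite{CFLW} for products of spheres. Li, Liang, Wick and Wu \cite{LLWW} prove both comparisons for spline averages on products of spaces of homogeneous type. These arguments pass through distribution inequalities, which are stronger than what the theorem of \cite{DLWY} requires. Here we prove the $L^p$ inequalities directly.

\subsection{Statement of main results}

Let $dm_\lz:=x^{2\lz}dx$, $\mu_\lz:=m_\lz\times m_\lz$ and $\rlz:=(\R_+\times\R_+,\mu_\lz)$. Put $I(x,t):=(x-t,x+t)\cap\R_+$. For $x=(x_1,x_2)$ and $t=(t_1,t_2)$, put
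\[
R(x,t):=I(x_1,t_1)\times I(x_2,t_2),\qquad
\Gamma(x):=\{(t,y):y\in R(x,t)\},
\]
and $d\nu(t,y):=d\mu_\lz(y)\,dt_1dt_2/(t_1t_2)$. Write $P_t:=e^{-t\sqrt{\dl}}$ and $\nabla_i:=(\partial_{t_i},\partial_{y_i})$. An operator with index $i$ acts in the $i$th variable.

For $f\in L^2(\rlz)$ let $u(t,y):=P_{t_1}P_{t_2}f(y)$. The two area functions are
\begin{align*}
Sf(x)&:=\bigg(\int_{\Gamma(x)}|t_1t_2\,\partial_{t_1}\partial_{t_2}u|^2\frac{d\nu}{\mu_\lz(R(x,t))}\bigg)^{1/2},\\
S_uf(x)&:=\bigg(\int_{\Gamma(x)}|t_1t_2\nabla_1\nabla_2u|^2\frac{d\nu}{\mu_\lz(R(x,t))}\bigg)^{1/2}.
\end{align*}
The Poisson maximal functions are
\[
\cn_Pf(x):=\sup_{(t,y)\in\Gamma(x)}|u(t,y)|,\qquad \crz_Pf(x):=\sup_{t_1,t_2>0}|u(t,x)|.
\]
The heat maximal functions $\cn_hf$ and $\crz_hf$ are defined in the same way from $e^{-t_1^2\dl}e^{-t_2^2\dl}f$.

\begin{defn}
For each of these six operators $T$, the space $H^p_T(\rlz)$ is the completion of $\{f\in L^2(\rlz):Tf\in L^p(\rlz)\}$ in the quasi-norm $\|Tf\|_p$. We write $H^p_{\dl}(\rlz):=H^p_S(\rlz)$.
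\end{defn}

\begin{thm}\label{thm main}
Let $\lz>0$ and $0<p\le1$. For every $f\in L^2(\rlz)$,
\[
\|Sf\|_p\sim\|S_uf\|_p\sim\|\cn_Pf\|_p\sim\|\crz_Pf\|_p\sim\|\crz_hf\|_p\sim\|\cn_hf\|_p,
\]
with constants depending only on $\lz$ and $p$. Hence the six Hardy spaces coincide and have equivalent quasi-norms.
\end{thm}

For $p>(2\lz+1)/(2\lz+2)$ this is \cite[Theorem 1.6]{DLWY}.

\begin{remark}
In \cite{DLWY}, $\cn_h$ is printed with $e^{-t_i\dl}$ over the cones $|x_i-y_i|<t_i$, but the kernel bounds applied to it are those of $e^{-t_i^2\dl}$. The latter is the only possible reading. With the former, dilations would turn $\|\cn_hf\|_p\ls\|Sf\|_p$ into a bound uniform in the aperture, and letting the aperture tend to infinity would put a nonzero constant in $L^p$.
\end{remark}

Let $R_{\dl}:=\partial_x\dl^{-1/2}$ be the Bessel Riesz transform. It is an isometry on $L^2(\R_+,dm_\lz)$.

\begin{thm}\label{thm riesz}
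Let $2\lz/(2\lz+1)<p\le1$. For every $f\in L^2(\rlz)$,
\[
\|Sf\|_p\sim\|f\|_p+\|R_{\dl,1}f\|_p+\|R_{\dl,2}f\|_p+\|R_{\dl,1}R_{\dl,2}f\|_p .
\]
\end{thm}

The case $p=1$ is \cite[Theorem 1.8]{DLWY}. For $p<1$ this is the $L^2$ form of \cite[Theorem 1.9]{DLWY}; we do not discuss the formulation for distributions. The identification of $H^p_{\dl}(\rlz)$ with the Hardy space of a product space of homogeneous type \cite[Theorem 1.2]{DLWY} is neither used nor reproved.

\subsection{Structure and methods}

Section \ref{s2} collects facts about the Hankel convolution. In Section \ref{s3} we prove Theorem \ref{thm main} by establishing
\begin{equation}\label{loop}
\begin{gathered}
\|Sf\|_p\le\|S_uf\|_p\ls\|\crz_Pf\|_p\le\|\crz_hf\|_p\le\|\cn_hf\|_p\ls\|Sf\|_p,\\
\|\crz_Pf\|_p\le\|\cn_Pf\|_p\ls\|\crz_Pf\|_p .
\end{gathered}
\end{equation}
Only the three inequalities marked $\ls$ need work.

We first show that $|u|^{2p/3}$ is majorized by the Poisson integral $v$ of a multiple of $(\crz_Pf)^{2p/3}$. This controls $\cn_Pf$. The argument combines Weinstein's mean value property with the Hardy--Littlewood sub-averaging argument, as in \cite{FS}.

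The main point is to use the same $v$ as a weight in Green's formula, which controls $S_uf$. The one-parameter ingredients are classical. Negative powers of a maximal function are used as weights in martingale theory \cite{Ga}. Green's formula for powers of a positive harmonic function appears in \cite[Chapter IV]{St}. Convexity computations like ours are typical of Bellman function proofs of weighted estimates; see, for example, \cite{BO}. The plan of iterating a one-variable inequality is Merryfield's. What seems to be new is that, with the weight $v^{-a}$, the iteration closes in three lines; see \eqref{iteration}.

To bound $\cn_hf$ we use a reproducing formula and the level sets of $Sf$, as in \cite{CF,CDLWY,DLWY}. A kernel with cancellation of high order gives rapid decay away from each level set, and this makes Journ\'e's lemma unnecessary. The idea of avoiding that lemma through rapid decay occurs in the work of Muscalu, Pipher, Tao and Thiele \cite{MPTT}. In Section \ref{s4} the same decomposition yields Theorem \ref{thm riesz}.

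We write $A\ls B$ if $A\le CB$ with $C$ independent of the functions, points and scales involved, and $A\sim B$ if $A\ls B\ls A$. All kernels are real, so we may assume that $f$ is real-valued.

\section{Preliminaries}\label{s2}

\subsection{The measure}
Put $n:=2\lz+1$. For $x\ge0$ and $t>0$,
\begin{equation}\label{volume}
m_\lz(I(x,t))\sim t(x+t)^{2\lz}.
\end{equation}
Thus $m_\lz(I(x,Kt))\ls K^nm_\lz(I(x,t))$ for $K\ge1$, and $m_\lz(I(x,t))\sim m_\lz(I(y,t))$ for $|x-y|\le t$. Let $A_tg(x)$ be the $m_\lz$-average of $g$ over $I(x,t)$. Let $\cm$ be the uncentered Hardy--Littlewood maximal operator of $m_\lz$, which is bounded on $L^q$ for $q>1$. By Tonelli's theorem, for $\Phi,G\ge0$,
\begin{equation}\label{tonelli}
\int\Phi(x)\int_{\Gamma(x)}\frac{G\,d\nu}{\mu_\lz(R(x,t))}\,d\mu_\lz(x)
\sim\int G(t,y)\,A_{t_1}A_{t_2}\Phi(y)\,d\nu(t,y).
\end{equation}

\subsection{Hankel convolution and the Poisson and heat kernels}
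The following facts are standard; see \cite{H,MS,BDT}. Let $j_\lz$ be the even entire solution of $\dl j_\lz=j_\lz$ with $j_\lz(0)=1$. The Hankel transform
\[
\widehat g(\xi):=\int_0^\infty g(x)j_\lz(x\xi)\,dm_\lz(x)
\]
is a constant multiple of a unitary involution of $L^2(\R_+,dm_\lz)$. It preserves the even Schwartz functions and turns $\dl$ into multiplication by $\xi^2$. The Hankel convolution is
\[
\varphi\sh g(x):=c_\lz\int_0^\infty\!\!\int_0^\pi\varphi(\varrho)(\sin\theta)^{2\lz-1}d\theta\,g(y)\,dm_\lz(y),
\]
where $\varrho^2:=(x-y)^2+4xy\sin^2(\theta/2)$ and $c_\lz^{-1}:=\int_0^\pi(\sin\theta)^{2\lz-1}d\theta$. With $\varphi_t:=t^{-n}\varphi(\cdot/t)$, it satisfies $(\varphi_t\sh g)^\wedge(\xi)=\widehat\varphi(t\xi)\widehat g(\xi)$. If $\varphi$ vanishes on $[1,\infty)$, the kernel of $g\mapsto\varphi_t\sh g$ vanishes for $|x-y|\ge t$.

We have $P_tg=P^{[\lz]}_t\sh g$ and $e^{-t^2\dl}g=W^{[\lz]}_t\sh g$, where $P^{[\lz]}$ and $W^{[\lz]}$ are positive multiples of $(1+x^2)^{-(n+1)/2}$ and $e^{-x^2/4}$. Both semigroups are contractions on $L^q$ for $1\le q\le\infty$.

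Put $\cl:=\partial_t^2+\partial_x^2+\frac{2\lz}x\partial_x$. We call a function \emph{$\lz$-harmonic} if it is smooth on $\R_+\times\R$, even in $x$, and annihilated by $\cl$. By Hankel inversion, the product Poisson integral of an $L^2$ function is smooth, and is $\lz$-harmonic in each pair $(t_i,x_i)$.

\begin{lem}\label{lem kernel}
Let $\chi:=\one_{[0,1)}$.
\begin{itemize}
\item[(i)] If $g\ge0$, then $\chi_t\sh g\ls A_tg\ls P_tg$.
\item[(ii)] Let $|\varphi(z)|\ls(1+z)^{-n-\gamma}$ with $\gamma>0$. If $|x'-x|<s$ and $g=0$ on $I(x,d)$ for some $d\ge0$, then
\[
|\varphi_s\sh g(x')|\ls(1+d/s)^{-\gamma}\cm g(x).
\]
\end{itemize}
\end{lem}

\begin{proof}
(i) The kernel of $\chi_t\sh$ vanishes unless $|x-y|<t$, and it is $O(t^{-n})$. If $x>2t$, then $\varrho<t$ forces $\theta\ls t/x$, which improves the bound to $O(t^{-n}(t/x)^{2\lz})$. By \eqref{volume} this gives the first inequality. If $|x-y|<t$ and $\theta<t/(x+t)$, then $\varrho^2\le2t^2$. So the Poisson kernel is $\gs t^{-n}(t/(x+t))^{2\lz}$ for $|x-y|<t$, which gives the second.

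(ii) Since $|\varphi_s|\ls\sum_{l\ge0}2^{-l\gamma}\chi_{2^ls}$, part (i) gives
\[
|\varphi_s\sh g(x')|\ls\sum_{l\ge0}2^{-l\gamma}A_{2^{l+1}s}|g|(x).
\]
The terms with $2^{l+1}s\le d$ vanish.
\end{proof}

In particular, $\cn_Pf+\cn_hf\ls\cm_1\cm_2f$. So all four maximal operators are bounded on $L^q(\rlz)$ for $q>1$.

\section{Proof of Theorem \ref{thm main}}\label{s3}

We prove \eqref{loop} in four steps.

\medskip
\noindent{\bf Step 1: the pointwise inequalities.}

The definitions give $Sf\le S_uf$, $\crz_Pf\le\cn_Pf$ and $\crz_hf\le\cn_hf$. The subordination formula
\[
P_t=\frac1{\sqrt\pi}\int_0^\infty e^{-s}e^{-(t^2/4s)\dl}\frac{ds}{\sqrt s}
\]
expresses $P_t$ as an average of heat operators. Hence $\crz_Pf\le\crz_hf$.

\medskip
\noindent{\bf Step 2: $\|\cn_Pf\|_p\ls\|\crz_Pf\|_p$.}

\begin{lem}\label{lem majorant}
Let $g\in L^2(\R_+,dm_\lz)$, $0<r<1$ and $g^+:=\sup_{s>0}|P_sg|$. Then $|P_tg|^r\ls P_t((g^+)^r)$ for all $t>0$.
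\end{lem}

\begin{proof}
The function $h(s,y):=e^{-s\xi}j_\lz(\xi y)$ satisfies $\operatorname{div}(y^{2\lz}\nabla h)=0$. By the divergence theorem, its average with weight $y^{2\lz}$ over the semicircle $\{s^2+y^2=\rho^2,\ y>0\}$ does not depend on $\rho$. So this average is $h(0,0)=1$, and therefore
\[
\int_{-\rho}^\rho e^{-s\xi}\int_0^{\sqrt{\rho^2-s^2}}j_\lz(\xi y)\,dm_\lz(y)\,ds=c\rho^{n+1},
\]
where $c>0$ depends only on $\lz$. Multiply by $e^{-t\xi}\widehat g(\xi)$, where $t>\rho$, and invert the Hankel transform. With $U(t,x):=P_tg(x)$, Lemma \ref{lem kernel}(i) gives
\begin{equation}\label{mean}
|U(t,x)|=\frac1{c\rho^{n+1}}\bigg|\int_{-\rho}^\rho\one_{[0,\sqrt{\rho^2-s^2})}\sh P_{t+s}g(x)\,ds\bigg|
\ls\sup_{|s|<\rho}A_\rho|P_{t+s}g|(x).
\end{equation}

Fix $(t_0,x_0)$ and put $d(t,x):=t_0/2-\max\{|t-t_0|,|x-x_0|\}$. Choose $(t,x)$ maximizing $d^n|U|^r$ on the compact set $\{d\ge0,\ x\ge0\}$. We may assume that the maximum is positive. Let $\rho:=d(t,x)/2$, so that $\rho<t$.

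On $(t-\rho,t+\rho)\times I(x,\rho)$ we have $d\ge\rho$. Hence $|U|^r\le2^n|U(t,x)|^r$ there, and so $|U|\ls|U(t,x)|^{1-r}(g^+)^r$. Inserting this in \eqref{mean} and using \eqref{volume}, we get
\[
|U(t,x)|^r\ls A_\rho((g^+)^r)(x)\ls(t_0/\rho)^nA_{t_0}((g^+)^r)(x_0).
\]
By maximality, $t_0^n|U(t_0,x_0)|^r\ls\rho^n|U(t,x)|^r$. Lemma \ref{lem kernel}(i) now finishes the proof.
\end{proof}

Assume that $f\ne0$ and $\crz_Pf\in L^p(\rlz)$, and put $r:=2p/3$. Apply Lemma \ref{lem majorant} in the first variable, and then in the second variable under the supremum. For a suitable constant $C_0$ this gives
\begin{equation}\label{majorant}
|u|^r\le v:=P_{t_1}P_{t_2}w,\qquad w:=C_0(\crz_Pf)^r .
\end{equation}
We have $w\in L^{3/2}\cap L^{2/r}\subset L^2$. Thus $v$ is smooth, strictly positive, and $\lz$-harmonic in each pair of variables. Put $H:=\cn_Pw$. Then
\begin{equation}\label{H}
\int H^{3/2}d\mu_\lz\ls\int w^{3/2}d\mu_\lz\sim\|\crz_Pf\|_p^p .
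\end{equation}
Since $(\cn_Pf)^p\le H^{3/2}$, Step 2 follows.

\medskip
\noindent{\bf Step 3: $\|S_uf\|_p\ls\|\crz_Pf\|_p$.}

We use Green's formula with a compactly supported test function, so that no boundary limits arise. Fix an even $\eta\in C_c^\infty(-2,2)$ with $0\le\eta\le1$ and $\eta=1$ on $[-1,1]$. For $K>2$, define on $\R_+\times\R_+$
\[
\zeta(t,x):=t\,\eta(t/K)\,(1-\eta(Kt))\,\eta(x/K),
\]
\[
d\sigma:=\zeta\,dm_\lz\,dt,\qquad d\beta:=|\cl\zeta|\,dm_\lz\,dt .
\]
Then $\zeta(t,x)\to t$ as $K\to\infty$. Direct differentiation gives
\begin{equation}\label{beta}
|\cl\zeta(t,x)|\ls K\one_{(0,2/K]}(t)+K^{-1}\one_{(0,2K]}(t),
\end{equation}
and the right side has integral $4$ in $t$. If $G\ge0$ is smooth on $\R_+\times\R$ and even in $x$, two integrations by parts give
\begin{equation}\label{green}
\int\cl G\,d\sigma=\int G\,\cl\zeta\,dm_\lz\,dt\le\int G\,d\beta .
\end{equation}
The factor $x^{2\lz}$ removes the boundary term at $x=0$. All constants below are independent of $K$.

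\begin{lem}\label{lem green}
Let $U$ and $V$ be $\lz$-harmonic with values in Euclidean spaces, let $v>0$ be $\lz$-harmonic, and let $a>0$. Put $e(V):=|\nabla V|^2+|V|^2|\nabla v|^2v^{-2}$. Then
\begin{align}
\int|\nabla U|^2|V|^2v^{-a}d\sigma&\ls\int|U|^2|V|^2v^{-a}d\beta+\int|U|^2e(V)v^{-a}d\sigma,\label{A}\\
\int e(V)v^{-1/2}d\sigma&\ls\int|V|^2v^{-1/2}d\beta.\label{B}
\end{align}
Consequently, if $|U|^2\le v^{a-1/2}$, then
\begin{equation}\label{C}
\int|\nabla U|^2|V|^2v^{-a}d\sigma\ls\int|V|^2v^{-1/2}d\beta .
\end{equation}
\end{lem}

\begin{proof}
Let $h:=|V|^2v^{-a}$, $X:=|\nabla V|$ and $Y:=|V||\nabla v|/v$, so that $e(V)=X^2+Y^2$. The product and chain rules give
\begin{equation}\label{convex}
v^a\cl h=2X^2-\frac{4a}v\sum_kV_k\nabla V_k\cdot\nabla v+a(a+1)Y^2 .
\end{equation}
The middle term is at most $4aXY$ in absolute value. For $a=1/2$ we get
\[
v^{1/2}\cl h\ge2X^2-2XY+\tfrac34Y^2\ge\tfrac16(X^2+Y^2),
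\]
and \eqref{B} follows from \eqref{green}.

For any $a>0$, \eqref{convex} gives $|\cl h|\ls v^{-a}e(V)$. Also $|\nabla h|\ls v^{-a}|V|e(V)^{1/2}$. Therefore
\begin{align*}
\cl(|U|^2h)&\ge2|\nabla U|^2h-4|U||\nabla U||\nabla h|-|U|^2|\cl h|\\
&\ge|\nabla U|^2h-C|U|^2e(V)v^{-a},
\end{align*}
and \eqref{A} follows from \eqref{green}. Finally, \eqref{C} follows from \eqref{A} and \eqref{B}.
\end{proof}

Return to the functions $u$ and $v$ of \eqref{majorant}. Put $a:=3/p-3/2$, so that
\[
u^2\le v^{2/r}=v^{(a+2)-1/2}.
\]
Let $\sigma_i$ and $\beta_i$ be the measures above in the $i$th pair of variables. We apply Lemma \ref{lem green} three times:
\begin{equation}\label{iteration}
\begin{split}
&\iint|\nabla_1\nabla_2u|^2v^{-a}d\sigma_1d\sigma_2\\
&\quad\ls\iint|\nabla_2u|^2v^2v^{-a-2}d\beta_1d\sigma_2+\iint|\nabla_2u|^2|\nabla_1v|^2v^{-a-2}d\sigma_1d\sigma_2\\
&\quad\ls\iint v^{3/2}d\beta_1d\beta_2+\iint|\nabla_1v|^2v^{-1/2}d\sigma_1d\beta_2\\
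&\quad\ls\iint v^{3/2}d\beta_1d\beta_2 .
\end{split}
\end{equation}
The first inequality is \eqref{A} in the first pair of variables, with $U=\nabla_2u$ and $V=1$. The second is \eqref{C} in the second pair, with exponent $a+2$, $U=u$, and $V=v$ or $V=\nabla_1v$. The third is \eqref{B} in the first pair, with $V=v$.

By \eqref{beta}, the last integral is $\ls\sup_t\|v(t,\cdot)\|_{3/2}^{3/2}\le\|w\|_{3/2}^{3/2}$. Now let $K\to\infty$ and use Fatou's lemma. Since $H\ge v(t,y)$ on $R(y,t)$, \eqref{tonelli} gives
\[
\int(S_uf)^2H^{-a}d\mu_\lz\ls\int|t_1t_2\nabla_1\nabla_2u|^2v^{-a}d\nu\ls\int w^{3/2}d\mu_\lz .
\]
As $ap/(2-p)=3/2$, H\"older's inequality and \eqref{H} yield
\[
\|S_uf\|_p^p\le\Big(\int(S_uf)^2H^{-a}d\mu_\lz\Big)^{p/2}\Big(\int H^{3/2}d\mu_\lz\Big)^{1-p/2}\ls\|\crz_Pf\|_p^p .
\]

\medskip
\noindent{\bf Step 4: $\|\cn_hf\|_p\ls\|Sf\|_p$.}

Fix an integer $N>4n/p$. Choose an even real $\phi\in C_c^\infty(-1,1)$ such that $\psi(\xi):=\xi^{2N}\widehat\phi(\xi)$ satisfies $\int_0^\infty\psi(\xi)e^{-\xi}d\xi=1$. For example, take a multiple of $\phi_0\sh\phi_0$, with $\phi_0\in C_c^\infty(-\frac12,\frac12)$ even, real and nonzero.

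For $G=G_t(y)$ in $\mathcal H:=L^2(\R_+\times\R_+,dm_\lz(y)\,dt/t)$, set
\[
\Pi G:=\int_0^\infty\psi(t\sqrt{\dl})G_t\frac{dt}t .
\]
By the Plancherel and Cauchy--Schwarz inequalities, $\Pi$ maps $\mathcal H$ to $L^2$, and
\begin{equation}\label{Pi}
\|\Pi\|^2\le\int_0^\infty|\psi(\xi)|^2\frac{d\xi}\xi<\infty .
\end{equation}
Put $F:=t_1t_2\partial_{t_1}\partial_{t_2}u$. Taking Hankel transforms shows that $F\in L^2(\nu)$ and $f=\Pi_1\Pi_2F$.

\begin{lem}\label{lem tail}
Let $G\in L^2(\nu)$ vanish outside a set $B$. For $k\ge1$ let $B^{(k)}$ be the open set $\bigcup_{(t,y)\in B}R(y,2^kt)$. Then $T=\cn_h$ satisfies
\begin{equation}\label{tail}
\|T\Pi_1\Pi_2G\|_{L^2(\rlz\setminus B^{(k)})}\ls2^{-Nk}\|G\|_{L^2(\nu)} .
\end{equation}
\end{lem}

\begin{proof}
We first work in one variable. Given $|x'-x|<s$, define two bounded linear functionals on $\mathcal H$:
\[
\Lambda G:=e^{-s^2\dl}\Pi G(x'),\qquad \Lambda^\far G:=\Lambda\big(G\one_{\{|x-y|\ge2^kt\}}\big).
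\]
We claim that
\begin{equation}\label{DE}
|\Lambda G|\ls\mathcal DG(x),\qquad|\Lambda^\far G|\ls2^{-2Nk}\mathcal EG(x),
\end{equation}
where
\[
\mathcal DG:=\cm(\Pi G),\qquad\mathcal EG:=\Big(\int_0^\infty(\cm\cm G_t)^2\frac{dt}t\Big)^{1/2}.
\]
Both $\mathcal D$ and $\mathcal E$ are bounded from $\mathcal H$ to $L^2$, and $\mathcal E$ is monotone in $|G|$.

The first bound in \eqref{DE} is Lemma \ref{lem kernel}(ii) with $d=0$. For the second, write
\[
e^{-s^2\dl}\psi(t\sqrt{\dl})g=(t/s)^{2N}(\dl^NW^{[\lz]})_s\sh(\phi_t\sh g).
\]
For $g:=G_t\one_{\{|x-\cdot|\ge2^kt\}}$, the function $\phi_t\sh g$ vanishes on $I(x,2^{k-1}t)$ and is everywhere $O(\cm G_t)$. Since $\dl^NW^{[\lz]}$ is a Schwartz function, Lemma \ref{lem kernel}(ii) gives
\[
|\Lambda^\far G|\ls\int_0^\infty\Big(\frac ts\Big)^{2N}\Big(1+\frac{2^kt}s\Big)^{-2N-1}\cm\cm G_t(x)\frac{dt}t .
\]
The Cauchy--Schwarz inequality now proves \eqref{DE}.

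In two variables, let $x\notin B^{(k)}$ and $(s,x')\in\Gamma(x)$. Then $G(t,y)=0$ whenever $|x_i-y_i|<2^kt_i$ for both $i$. Hence $(\Lambda_1-\Lambda_1^\far)(\Lambda_2-\Lambda_2^\far)G=0$. Functionals in different variables commute, so
\[
\Lambda_1\Lambda_2G=\Lambda_1^\far\Lambda_2G+\Lambda_2^\far\Lambda_1G-\Lambda_1^\far\Lambda_2^\far G .
\]
Apply \eqref{DE}, use the monotonicity of $\mathcal E$, and take the supremum over $(s,x')$. This gives
\[
\cn_h(\Pi_1\Pi_2G)(x)\ls2^{-2Nk}\big(\mathcal E_1\mathcal D_2G+\mathcal E_2\mathcal D_1G+\mathcal E_1\mathcal E_2G\big)(x).
\]
By Fubini's theorem, each of the three functions on the right has $L^2$ norm $\ls\|G\|_{L^2(\nu)}$.
\end{proof}

Assume that $Sf\in L^p(\rlz)$. For $j\in\mathbb Z$ put $\Omega_j:=\{Sf>2^j\}$ and
\[
B_j:=\big\{(t,y):A_{t_1}A_{t_2}\one_{\Omega_j}(y)>\tfrac12\ge A_{t_1}A_{t_2}\one_{\Omega_{j+1}}(y)\big\}.
\]
If $F(t,y)\ne0$, then $Sf>0$ on $R(y,t)$ by the continuity of $F$. Also $Sf<\infty$ almost everywhere. So such a point $(t,y)$ lies in exactly one $B_j$. With $F_j:=F\one_{B_j}$ and $f_j:=\Pi_1\Pi_2F_j$, it follows that $f=\sum_jf_j$ in $L^2$. We discard the indices with $B_j=\emptyset$.

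By \eqref{volume}, $\cm_1\cm_2\one_{\Omega_j}\gs2^{-2nk}$ on $B_j^{(k)}$. The $L^2$ maximal theorem therefore gives
\begin{equation}\label{measure}
\mu_\lz(B_j^{(k)})\ls2^{4nk}\mu_\lz(\Omega_j).
\end{equation}
For $(t,y)\in B_j$, the set $B_j^{(1)}\setminus\Omega_{j+1}$ contains at least half of $R(y,t)$ in measure. So \eqref{tonelli} gives
\begin{equation}\label{size}
\|F_j\|_{L^2(\nu)}^2\ls\int_{B_j^{(1)}\setminus\Omega_{j+1}}(Sf)^2d\mu_\lz\ls2^{2j}\mu_\lz(\Omega_j).
\end{equation}

Let $T=\cn_h$. Split $\rlz$ into $B_j^{(1)}$ and the sets $B_j^{(k+1)}\setminus B_j^{(k)}$, $k\ge1$, and apply H\"older's inequality on each piece. Use the $L^2$ boundedness of $T$ on the first piece and \eqref{tail} on the others. By \eqref{measure} and \eqref{size},
\[
\|Tf_j\|_p^p\ls\sum_{k\ge0}\big(2^{4nk}\mu_\lz(\Omega_j)\big)^{1-p/2}\big(2^{-Nk}2^j\mu_\lz(\Omega_j)^{1/2}\big)^p\ls2^{jp}\mu_\lz(\Omega_j),
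\]
because $Np>4n$. Since $T$ is sublinear and bounded on $L^2$, we have $|Tf|\le\sum_j|Tf_j|$ almost everywhere. As $p\le1$,
\begin{equation}\label{sum}
\|Tf\|_p^p\ls\sum_j2^{jp}\mu_\lz(\Omega_j)\sim\|Sf\|_p^p .
\end{equation}

This completes the proof of \eqref{loop}. The six quasi-norms are thus finite on the same subspace of $L^2(\rlz)$ and equivalent there, so the completions agree. Theorem \ref{thm main} is proved. \qed

\section{Proof of Theorem \ref{thm riesz}}\label{s4}

Here we need two classical one-variable results.
\begin{itemize}
\item[(a)] (Paley--Wiener theorem for the Hankel transform \cite{Gr}.) An even function whose Euclidean Fourier transform is smooth and supported in $[-b,b]$ is the Hankel transform of an even smooth function supported in $[-b,b]$.
\item[(b)] (Subharmonicity and the maximum principle \cite[Lemmas 5 and 11]{MS}; see also \cite{BDT}.) Let $g\in L^2(\R_+,dm_\lz)$ be real, let $2\lz/(2\lz+1)<r\le1$, and put $\Phi_t:=(|P_tg|^2+|R_{\dl}P_tg|^2)^{1/2}$. Then $\Phi_{t+\epsilon}^r\le P_t(\Phi_\epsilon^r)$ for all $t,\epsilon>0$.
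\end{itemize}
Let $\mathcal T:=\{Id,\ R_{\dl,1},\ R_{\dl,2},\ R_{\dl,1}R_{\dl,2}\}$.

\begin{proof}[Proof of Theorem \ref{thm riesz}]
Choose $r$ with $2\lz/(2\lz+1)<r<p$. As $\epsilon\to0$ in (b), $\Phi_\epsilon^r$ converges in $L^{2/r}$, and we obtain
\[
|P_tg|^r\le P_t(|g|^r+|R_{\dl}g|^r).
\]
Applying this in each variable gives $|u|^r\le P_{t_1}P_{t_2}\sum_{T\in\mathcal T}|Tf|^r$. Since $\crz_P$ is bounded on $L^{p/r}$, Theorem \ref{thm main} yields
\[
\|Sf\|_p\ls\|\crz_Pf\|_p\ls\sum_{T\in\mathcal T}\|Tf\|_p .
\]

For the converse, note that the proof of \eqref{sum} applies to any $L^2$-bounded sublinear operator satisfying \eqref{tail}. So it suffices to check \eqref{tail} for $T\in\mathcal T$.

The even function $\Psi(\xi):=|\xi|^{2N-1}\widehat\phi(\xi)$ is of class $C^N$, and its derivatives up to order $N$ decrease rapidly. Let $\omega$ be an even Schwartz function whose Euclidean Fourier transform equals $1$ near $0$ and is supported in $[-\frac12,\frac12]$. Put $\Psi_k:=\Psi*2^k\omega(2^k\cdot)$, with the Euclidean convolution. The moments of $\omega$ of positive order vanish, so Taylor's formula gives
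\[
|\Psi(\xi)-\Psi_k(\xi)|\ls2^{-Nk}(1+|\xi|)^{-2}.
\]
Define $\Pi^{(k)}$ like $\Pi$, with $\xi\Psi_k(\xi)$ in place of $\psi(\xi)=\xi\Psi(\xi)$. The argument for \eqref{Pi} gives $\|\Pi-\Pi^{(k)}\|\ls2^{-Nk}$.

By (a), $\Psi_k=\widehat\kappa$ with $\kappa$ smooth and supported in $[-2^{k-1},2^{k-1}]$. Since $R_{\dl}\sqrt{\dl}=\partial_x$,
\[
R_{\dl}\Pi^{(k)}G=\int_0^\infty t\,\partial_x(\kappa_t\sh G_t)\frac{dt}t .
\]
The kernel of this operator vanishes for $|x-y|\ge2^kt$. The same holds for $\Pi$, because $\psi$ is the Hankel transform of $\dl^N\phi$.

Now in $T\Pi_1\Pi_2G$ replace each factor $R_{\dl}\Pi$ by $R_{\dl}\Pi^{(k)}$. The resulting function vanishes almost everywhere outside $B^{(k)}$, and the error has $L^2$ norm $\ls2^{-Nk}\|G\|_{L^2(\nu)}$. This proves \eqref{tail}, and hence the theorem.
\end{proof}

\begin{thebibliography}{CDLWY}

\bibitem[BO]{BO} R. Ba\~nuelos and A. Os\k{e}kowski, Weighted $L^2$ inequalities for square functions, Trans. Amer. Math. Soc. 370 (2018), 2391--2422.

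\bibitem[BDT]{BDT} J. J. Betancor, J. Dziuba\'nski and J. L. Torrea, On Hardy spaces associated with Bessel operators, J. Anal. Math. 107 (2009), 195--219.

\bibitem[CF]{CF} S.-Y. A. Chang and R. Fefferman, A continuous version of duality of $H^1$ with BMO on the bidisc, Ann. of Math. 112 (1980), 179--201.

\bibitem[Ch]{Ch} J. Chen, Fefferman--Stein type distribution function inequalities on product spaces, arXiv:2611.11186.

\bibitem[CFLW]{CFLW} J. Chen, D. Fan, S. Lin and M. Wang, Hardy spaces on product spheres, arXiv:2612.33111.

\bibitem[CDLWY]{CDLWY} P. Chen, X. T. Duong, J. Li, L. A. Ward and L. Yan, Product Hardy spaces associated to operators with heat kernel bounds on spaces of homogeneous type, arXiv:1510.02559.

\bibitem[CFLY]{CFLY} M. G. Cowling, Z. Fan, J. Li and L. Yan, Characterizations of product Hardy spaces on stratified groups by singular integrals and maximal functions, arXiv:2210.01265.

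\bibitem[DLWY]{DLWY} X. T. Duong, J. Li, B. D. Wick and D. Yang, Characterizations of product Hardy spaces in Bessel setting, arXiv:1606.03500.

\bibitem[FS]{FS} C. Fefferman and E. M. Stein, $H^p$ spaces of several variables, Acta Math. 129 (1972), 137--193.

\bibitem[Ga]{Ga} A. M. Garsia, Martingale Inequalities: Seminar Notes on Recent Progress, Benjamin, 1973.

\bibitem[Gr]{Gr} J. L. Griffith, Hankel transforms of functions zero outside a finite interval, J. Proc. Roy. Soc. New South Wales 89 (1955), 109--115.

\bibitem[GS]{GS} R. F. Gundy and E. M. Stein, $H^p$ theory for the poly-disc, Proc. Nat. Acad. Sci. U.S.A. 76 (1979), 1026--1029.

\bibitem[H]{H} D. T. Haimo, Integral equations associated with Hankel convolutions, Trans. Amer. Math. Soc. 116 (1965), 330--375.

\bibitem[LLWW]{LLWW} J. Li, C.-W. Liang, B. D. Wick and L. Wu, Fefferman--Stein distribution inequalities on products of spaces of homogeneous type, arXiv:2612.33986.

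\bibitem[MM]{MM} M.-P. Malliavin and P. Malliavin, Int\'egrales de Lusin--Calder\'on pour les fonctions biharmoniques, Bull. Sci. Math. 101 (1977), 357--384.

\bibitem[Me]{Me} K. G. Merryfield, On the area integral, Carleson measures and $H^p$ in the polydisc, Indiana Univ. Math. J. 34 (1985), 663--685.

\bibitem[MS]{MS} B. Muckenhoupt and E. M. Stein, Classical expansions and their relation to conjugate harmonic functions, Trans. Amer. Math. Soc. 118 (1965), 17--92.

\bibitem[MPTT]{MPTT} C. Muscalu, J. Pipher, T. Tao and C. Thiele, Multi-parameter paraproducts, Rev. Mat. Iberoam. 22 (2006), 963--976.

\bibitem[St]{St} E. M. Stein, Singular Integrals and Differentiability Properties of Functions, Princeton Univ. Press, 1970.

\bibitem[W]{W} A. Weinstein, Discontinuous integrals and generalized potential theory, Trans. Amer. Math. Soc. 63 (1948), 342--354.

\bibitem[YY]{YY} Da. Yang and Do. Yang, Real-variable characterizations of Hardy spaces associated with Bessel operators, arXiv:1102.1217.

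\end{thebibliography}

\end{document}
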